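\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lib}{\mathbb L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\gauge}{\,\mathscr G\,}
\newcommand{\wmc}{\widetilde{\mathrm{MC}}}
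\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}

\begin{document}

\title{Lie algebras of derivations and moduli spaces of homotopy types with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct complete Lie algebras whose realizations, modulo a discrete group, are the moduli spaces of connected spaces with a given fundamental group and a rational universal cover with given equivariant homology, homology coalgebra or homotopy Lie algebra. No finiteness or nilpotence hypothesis is needed.
\end{abstract}

\section*{Introduction}

The derivations of a Lie model of a simply connected space carry two kinds of information. Those of positive degree describe its self homotopy equivalences \cite{SS,Ta}, and those of degree $-1$ describe its deformations \cite{HS,SS}. Building on \cite{FFM1}, F\'elix, Fuentes and Murillo \cite{FFM} encoded both in one complete differential graded Lie algebra (cdgl). For a graded vector space $H$ which is bounded above, they construct a cdgl whose Maurer-Cartan elements, up to gauge and up to $\aut(H)$, classify the simply connected rational homotopy types with homology $H$. Its realization is a union of classifying spaces of monoids of self equivalences acting trivially on homology \cite[Corollary 4.4]{FFM}. They prove the same for a prescribed finite dimensional cohomology algebra \cite[Theorem 5.3]{FFM}. For a prescribed homotopy Lie algebra they consider the classification, but not the realization \cite[\S3]{FFM}.

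In this paper we remove both simple connectivity and the finiteness conditions, and we determine the homotopy type of the whole moduli space. The three problems are treated together. Throughout, $R$ is an object of one of the following kinds, and $R(Y)$ is the corresponding invariant of a simply connected rational space $Y$:
\begin{itemize}
\item[(H)] a graded vector space $R=R_{\ge2}$, with $R(Y)=\widetilde H_*(Y;\Q)$;
\item[(C)] a cocommutative graded coalgebra $R=\Q\oplus R_{\ge2}$, with $R(Y)=H_*(Y;\Q)$;
\item[($\Pi$)] a graded Lie algebra $R=R_{\ge1}$, with $R(Y)=\pi_{*+1}(Y)$ the homotopy Lie algebra.
\end{itemize}
In finite type, (C) amounts to prescribing the cohomology algebra.

Let a group $\Gamma$ act on $R$. Write $\Ho_{\Gamma,R}$ for the set of homotopy types of connected spaces $X$ whose universal cover $\widetilde X$ is rational and for which the pair $(\pi_1X,R(\widetilde X))$, with the action by deck transformations, is isomorphic to $(\Gamma,R)$. Every nilpotent rational space belongs to one of these sets, and so does the fibrewise rationalization of any connected space. Our main result, Theorem \ref{main}, is:

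\begin{theorem*}
For every $\Gamma$ and $R$ there is an explicit cdgl $\fD$, with an action of $\aut(\Gamma,R)$, such that
$$
\Ho_{\Gamma,R}\cong\wmc(\fD)/\aut(\Gamma,R)
\qquad\text{and}\qquad
\langle\fD\rangle\simeq\coprod_{X\in\Ho_{\Gamma,R}}\ \coprod_{\mathcal O_X}B\aut^*_R(X).
$$
Moreover, the homotopy orbit space of the action is the full moduli space:
$$
\langle\fD\rangle_{h\aut(\Gamma,R)}\simeq\coprod_{X\in\Ho_{\Gamma,R}}B\aut^*(X).
$$
\end{theorem*}

Here $\langle\,\cdot\,\rangle$ is the realization functor and $\mathcal O_X\subset\wmc(\fD)$ is the orbit corresponding to $X$. The monoid $\aut^*(X)$ consists of all pointed self equivalences, and $\aut^*_R(X)$ of those inducing the identity on $\pi_1X$ and on $R(\widetilde X)$. The cdgl $\fD$ is made of $\Gamma$-equivariant polynomial forms with values in the weight raising derivations of a free Lie algebra, extended by the suspension of that Lie algebra.

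For $\Gamma=1$ and $R$ bounded of kind (H), or finite dimensional of kind (C), the first two formulas are the theorems of \cite{FFM} quoted above. For $\Gamma=1$ and kind ($\Pi$), we also identify the realization of the cdgl $\mathfrak{Der}\,L$ of \cite[\S3]{FFM}. This shows that Theorem 3.5 and Corollary 3.6 of \cite{FFM} need a correction: the quotient by $\aut(R)$ is missing there and cannot be omitted (Example \ref{counter}).

Although $\fD$ is large, its Maurer-Cartan set can often be replaced by a variety (see Theorem \ref{alg} for the precise hypothesis on $\Gamma$):

\begin{theorem*}
Let $R$ be finite dimensional of kind {\rm(H)} or {\rm(C)}, and let $\Gamma$ be virtually a group with a finite classifying space. Then the spaces of $\Ho_{\Gamma,R}$, up to pointed equivalences inducing the identity on $\Gamma$, are classified by the rational orbits of a linear algebraic group on an affine scheme of finite type. For each such $X$, the group of classes of pointed self equivalences inducing the identity on $\pi_1X$ is linear algebraic.
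\end{theorem*}

For $\Gamma=1$ the last assertion is due to Sullivan \cite{Su} and Wilkerson \cite{Wi}.

Several ingredients come from earlier work. Weights and filtered models are those of \cite{HS,SS}, used for homotopy Lie algebras by Blanc \cite{Bl} and Zawodniak \cite{Za}. The extension of the derivations by a suspension is from \cite{SS,Ta}, and we let derivations act on realizations as Berglund does in \cite{Be2}. For a single simply connected finite complex, Berglund and Zeman \cite{BZ}, developing an idea also found in \cite{Su}, model the classifying space of self equivalences as a homotopy orbit space of a realization. G\'omez-Tato, Halperin and Tanr\'e \cite{GHT} model individual non-simply connected spaces as fibrations over $B\Gamma$, and Pridham \cite{Pr} uses Maurer-Cartan elements with twisted coefficients for pro-algebraic homotopy types. Moduli spaces of realizations are studied by obstruction theory in \cite{BDG} and, for algebraic structures on a complex, by Lie theory in \cite{Ya}. Recent Lie models cover equivariant spaces \cite{MS} and spaces of maps into $\Q$-completions \cite{CF}. To our knowledge, none of these works gives a Lie model for the moduli spaces above when $\Gamma$ is arbitrary.

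In \S\ref{prelim} and \S\ref{der} we set up the Lie algebras and a fibration over their realization. In \S\ref{simply} we show that this fibration is universal. The main theorem is proved in \S\ref{general}, and the second theorem in \S\ref{finite}.

\section{Preliminaries}\label{prelim}

Vector spaces are rational and homologically graded, and spaces are simplicial sets. A differential graded Lie algebra (dgl) $M$ is \emph{positive} if $M=M_{\ge1}$. It is \emph{free} if it has the form $(\lib(V),d)$, and \emph{minimal} if in addition $d$ is decomposable.

A \emph{weighted cdgl} is a dgl $\fg=\prod_{w\ge1}\fg^{(w)}$ in which the differential preserves the weight $w$ and the bracket adds weights. It is complete for the filtration $F^w\fg=\prod_{a\ge w}\fg^{(a)}$. For $\delta$ in the Maurer-Cartan set $\MC(\fg)$, put $d_\delta=d+\ad_\delta$. The group $\exp(\fg_0)$ acts on $\MC(\fg)$, with orbit set $\wmc(\fg)$, by the gauge action
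\begin{equation}\label{gauge}
y\gauge\delta=\delta-\sum_{i\ge0}\frac{\ad_y^i(d_\delta y)}{(i+1)!}.
\end{equation}

Let $\Omega_n$ be the algebra of polynomial forms on $\Delta^n$, with $\Omega^j_n$ in degree $-j$, and let $\omega_n\in\Omega_n^n$ be the constant form of integral $1$. Each simplicial vector space $\Omega^j_\bullet$ is contractible \cite[\S10]{FHT}. The \emph{realizations} of a weighted cdgl $\fg$ and of a positive dgl $M$ are \cite{Hi}
$$
\langle\fg\rangle=\MC(\Omega_\bullet\widehat\otimes\fg),\qquad\langle M\rangle=\MC(\Omega_\bullet\otimes M),
$$
where $\Omega_\bullet\widehat\otimes\fg=\prod_w\Omega_\bullet\otimes\fg^{(w)}$. They are equivalent to those used in \cite{FFM}, see \cite[\S11.4]{BFMT}. By the Goldman-Millson theorem \cite{DR}, a morphism of weighted cdgl's which is a quasi-isomorphism in each weight induces an equivalence of realizations.

A simplicial chain complex $N[\bullet]$ is a \emph{frame} on $N=N[0]$ if
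\begin{enumerate}[(a)]
\item each degeneracy $N\to N[n]$ is a quasi-isomorphism, and
\item in each degree $k$, the simplicial vector space $N[\bullet]_k$ is contractible.
\end{enumerate}
For example, $\Omega_\bullet\otimes N$ is a frame. For a simplicial set $P$, let $N(P)$ be the complex of simplicial maps $P\to N[\bullet]$. We write $Z$ and $B$ for cycles and boundaries.

\begin{lemma}\label{frame}
For a frame there are natural isomorphisms $\pi_iZ_kN[\bullet]\cong H_{k+i}(N)$. The functor $P\mapsto N(P)$ takes inclusions to surjections, and anodyne extensions to quasi-isomorphisms.
\end{lemma}

\begin{proof}
Consider the exact sequences of simplicial vector spaces $0\to Z_{k+1}\to N[\bullet]_{k+1}\to B_k\to0$ and $0\to B_k\to Z_k\to H_k\to0$. The term $H_k$ is constant by (a), so (b) gives $\pi_0Z_k=H_k(N)$ and $\pi_iZ_k\cong\pi_iB_k\cong\pi_{i-1}Z_{k+1}$ for $i\ge1$. Conditions (a) and (b) say that $N[\bullet]$ is homotopically constant and Reedy fibrant, so the second assertion is a basic property of simplicial frames \cite[\S5.4]{Ho}.
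\end{proof}

For positive dgl's let $\Map(L,M)$ be the simplicial set of dgl morphisms $L\to\Omega_\bullet\otimes M$. We need Quillen's theory \cite{Qu} in the following form. The statement is not new, but we include the argument, since finite type must be avoided.

\begin{theorem}\label{quillen}
Let $M$ and $L=(\lib(V),d)$ be positive dgl's.
\begin{enumerate}[(i)]
\item $\langle M\rangle$ is a simply connected rational Kan complex. The assignment $y\mapsto\omega_{p+1}\otimes y$ induces isomorphisms $H_p(M)\cong\pi_{p+1}\langle M\rangle$ which, with the usual sign conventions, identify $H(M)$ with the homotopy Lie algebra.
\item The reduced rational chains of $\langle L\rangle$ are naturally quasi-isomorphic to the suspension of the complex $V=L/[L,L]$. If $L$ is minimal, the coproduct of $H_*\langle L\rangle$ corresponds to the quadratic part of $d$.
\item The natural map $\Map(L,M)\to\map_*(\langle L\rangle,\langle M\rangle)$ is a weak equivalence.
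\item Every simply connected rational space is equivalent to the realization of a minimal positive dgl.
\end{enumerate}
\end{theorem}

\begin{proof}
In finite type, $\langle M\rangle$ is the Sullivan realization of the cochain algebra of $M$, and (i) and (ii) are classical: see \cite[\S\S13, 17, 21--24]{FHT} and \cite[Theorem 1.1]{Be1}. Both statements pass to filtered colimits. They therefore hold in general, because $M$ is the union of its finitely generated sub dgl's, and $L$ is the union of its sub dgl's $\lib(W)$ with $W\subset V$ finite dimensional.

(iii) First let $L=(\lib(x),0)$ with $|x|=p$. Then $\omega_{p+1}\otimes x$ defines a rationalization $S^{p+1}\to\langle L\rangle$, and the map becomes
$$
Z_p(\Omega_\bullet\otimes M)\longrightarrow\map_*(S^{p+1},\langle M\rangle),\qquad z\mapsto\omega_{p+1}z.
$$
It is an H-map, since $x\mapsto x'+x''$ realizes the pinch map. On $\pi_k$ it sends the class of $\omega_k\otimes y$, for $y\in Z_{p+k}M$, to that of $\pm\omega_k\omega_{p+1}\otimes y$. The latter corresponds to $\pm[y]$ under (i): by naturality this can be checked for $M=\lib(y)$, where the class is detected by integration. So the map is a weak equivalence. The case of $V$ concentrated in one degree follows, as both sides are then products.

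In general, $\lib(V_{\le p})$ is the pushout of $\lib(V_{<p})\leftarrow\lib(s^{-1}V_p)\to\lib(s^{-1}V_p\oplus V_p)$ for $p\ge2$, the last dgl being acyclic. By (ii) and simple connectivity, this square realizes to a homotopy pushout. The functor $\Map(-,M)$ takes it to a pullback along a Kan fibration with contractible total space. We conclude by induction on $p$ and passage to the limit of the tower.

(iv) Choose a CW model with one $0$-cell and no $1$-cells. The same homotopy pushouts produce, skeleton by skeleton, a rational equivalence to the realization of a free dgl, with one generator for each cell of positive dimension. Then take a minimal model \cite[\S22]{FHT}.
\end{proof}

The \emph{moduli space} of a class of spaces is the $\infty$-groupoid of these spaces and their equivalences. It has the homotopy type of $\coprod_YB\aut(Y)$, and similarly for pointed spaces. The space of maps from $P$ to it is the moduli space of fibrations over $P$ with fibres in the class. The map from the pointed to the unpointed moduli space is the universal fibration \cite{Ma}, \cite[\S\S2.2.1, 3.3.2]{Lu}.

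Fix $R$ and put $G=\aut(R)$. Let $\cM$ be the moduli space of simply connected rational spaces $Y$ with $R(Y)\cong R$. The functor $Y\mapsto R(Y)$ gives a map $\cM\to BG$. Its homotopy fibre $\cM^m$ is the moduli space of \emph{marked} spaces, that is, of spaces $Y$ with a chosen isomorphism $R(Y)\cong R$. We write $\cM_*$ and $\cM_*^m$ for the pointed versions.

\begin{remark}\label{marking}
Let $E\to T$ be a $G$-equivariant Kan fibration whose fibres over the vertices are marked. Suppose that transport along edges preserves the markings and that $g\colon E_t\to E_{gt}$ induces $g$ on $R$. Then the local system $R(E_t)$ on $T_{hG}$ is pulled back from the tautological one on $BG$. Hence $E_{hG}\to T_{hG}$ is classified by a map $T_{hG}\to\cM$ over $BG$, which induces the classifying map $T\to\cM^m$ on homotopy fibres. One of these maps is an equivalence if and only if the other is. The same applies to pointed spaces and to any other invariant with values in a groupoid.
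\end{remark}

\section{Complete Lie algebras of weight raising derivations}\label{der}

We first show that a realization can be computed from any frame. A \emph{frame} on a weighted cdgl $\fg$ is a simplicial weighted cdgl $\fg[\bullet]$, with $\fg[0]=\fg$, which is a frame in each weight. For $\Omega_\bullet\widehat\otimes\fg$ the next result is well known, compare \cite{Hi,Be1}.

\begin{proposition}\label{orbits}
Let $\fg[\bullet]$ be a frame on $\fg$ and let $U=\exp(\fg[\bullet]_0)$.
\begin{enumerate}[(i)]
\item The simplicial group $U$ is contractible, and
$$
\MC(\fg[\bullet])=\coprod_{[\delta]\in\wmc(\fg)}U/K_\delta,
$$
where the stabilizer $K_\delta=\exp Z_0(\fg[\bullet],d_\delta)$ satisfies $\pi_kK_\delta\cong H_k(\fg,d_\delta)$.
\item There is a zigzag of weak equivalences $\MC(\fg[\bullet])\simeq\langle\fg\rangle$, natural in the frame.
\end{enumerate}
\end{proposition}

\begin{proof}
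(i) $U$ is contractible by (b). Let $\alpha\in\MC(\fg[n])$, and let $\delta$ be its value at the vertex $0$, seen as a degenerate simplex. The kernel $I$ of evaluation at that vertex is acyclic in each weight by (a). Let $\beta$ be the component of lowest weight $w$ of $\alpha-\delta\in I$. The Maurer-Cartan equations give $d\beta=0$, so $\beta=dy$ with $y\in I_0^{(w)}$. By (\ref{gauge}), $(y\gauge\alpha)-\delta\in F^{w+1}I$. Iterating and using completeness, we find that $\alpha$ lies in the orbit of $\delta$.

Evaluation at a vertex shows that the orbits of two elements of $\MC(\fg)$ meet only if these elements are gauge equivalent. By (\ref{gauge}), $y$ fixes $\delta$ exactly when $d_\delta y=0$. Finally, $I$ remains acyclic for $d_\delta$ by completeness. So $(\fg[\bullet],d_\delta)$ is a frame and Lemma \ref{frame} applies.

(ii) By (i), a morphism of frames which is the identity on $\fg$ induces a weak equivalence. The diagonal $\Omega_\bullet\widehat\otimes\fg[\bullet]$ is a frame, by the K\"unneth and Eilenberg-Zilber theorems, and it receives such morphisms from $\fg[\bullet]$ and from $\Omega_\bullet\widehat\otimes\fg$.
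\end{proof}

\begin{definition}\label{model}
We attach to $R$ a positive free dgl $L=(\lib(V),d)$, with generators of positive weight and with $d$ preserving weights.
\begin{itemize}
\item[(H)] $L=(\lib(s^{-1}R),0)$. A bracket of degree $p$ and length $\ell$ has weight $p+2\ell$.
\item[(C)] $L=\mathscr L(R)$ is the Quillen construction, so $V=s^{-1}R_{\ge2}$ and $d$ is quadratic. A bracket of degree $p$ and length $\ell$ has weight $p+\ell$.
\item[($\Pi$)] $L$ is any such dgl in which weights do not exceed degrees, together with a quasi-isomorphism $L\to R$ sending $L^{(w)}$ into $R_w$.
\end{itemize}
\end{definition}

In case ($\Pi$), the bigraded model of \cite[\S3]{FFM} is one possible choice. Another is the cobar-bar resolution $\mathscr L\mathscr C(R)$, where $s^{-1}(sx_1\wedge\dots\wedge sx_k)$ has weight $|x_1|+\dots+|x_k|$. We take the latter whenever $G$ is required to act on $L$. In all cases, each $L_p$ involves only finitely many weights. Forms are given weight $0$.

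\begin{definition}\label{deff}
Let $\fd[n]$ be the dgl of $\Omega_n$-linear derivations of $\Omega_n\otimes L$ which strictly raise the weight. Its differential is $D=[d,-]$, where $d$ is the total differential. Let $\ff[n]=\fd[n]\oplus s(\Omega_n\otimes L)$ be the dgl containing $\fd[n]$ in which
$$
[\theta,sx]=(-1)^{|\theta|}s\theta(x),\qquad[sx,sy]=0,\qquad D(sx)=\ad_x-s\,dx.
$$
Put $\fd=\fd[0]$ and $\ff=\ff[0]$.
\end{definition}

A derivation has weight $w$ if it raises weights by exactly $w$, and $sx$ has the weight of $x$. Each degree of $\Omega_n\otimes L$ involves finitely many weights, so $\fd[n]$ and $\ff[n]$ are the products of their homogeneous parts. They are thus weighted cdgl's, with no restriction on $R$.

\begin{lemma}
$\fd[\bullet]$ and $\ff[\bullet]$ are frames.
\end{lemma}

\begin{proof}
As a complex, $\fd[n]$ consists of the weight raising derivations from $L$ to the $L$-module $\Omega_n\otimes L$. A contraction of $\Omega_n$ onto $\Q$ gives a weight preserving homotopy equivalence between this module and $L$, which proves (a). Restriction to $V$ identifies $\fd[\bullet]^{(w)}_k$ with a product of direct sums of copies of the $\Omega^j_\bullet$, which proves (b). Finally, $\ff[\bullet]$ is an extension of the frame $s(\Omega_\bullet\otimes L)$ by $\fd[\bullet]$.
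\end{proof}

\begin{remark}\label{compare}
In cases (H) and (C), $\fd$ contains all derivations of positive degree, and $\fd_0$ consists of those which raise the length. The elements of $\fd_{-1}$ are the derivations raising the length by at least $1$ in case (H), and by at least $2$ in case (C). So in degrees $\ge-1$, which are all that the realization involves, $\fd$ agrees with the Lie algebras $\mathcal D\mathrm{er}\,L$ and $\mathscr D\mathrm{er}\,L$ of \cite[Corollary 4.4, Theorem 5.3]{FFM} whenever these are defined. For the bigraded model in case ($\Pi$), $\fd$ is the Lie algebra $\mathfrak{Der}\,L$ of \cite[\S3]{FFM}.
\end{remark}

From now on we write
$$
T_*=\MC(\fd[\bullet])\simeq\langle\fd\rangle,\qquad T=\MC(\ff[\bullet])\simeq\langle\ff\rangle,\qquad U=\exp(\fd[\bullet]_0).
$$
The group $U_n$ consists of the $\Omega_n$-linear Lie algebra automorphisms $u$ of $\Omega_n\otimes L$ such that $u-\id$ raises the weight. It acts by conjugation, $d+(u\gauge\delta)=u(d+\delta)u^{-1}$, as in \cite[Proposition 2.1]{FFM}. Since $L$ is positive, $T$ and $T_*$ have the same vertices, namely the $\delta\in\fd_{-1}$ with $(d+\delta)^2=0$. For such $\delta$ put
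$$
L_\delta=(L,d+\delta),\qquad Y_\delta=\langle L_\delta\rangle.
$$
Let $K_\delta\subset U$ be the stabilizer of $\delta$. It acts on the pointed space $Y_\delta$.

\begin{proposition}\label{taut}
The inclusion $T_*\subset T$ factors as a weak equivalence $j\colon T_*\to E$ followed by a Kan fibration $E\to T$, whose fibre over $\delta$ is $Y_\delta$. Over the component $U/K_\delta$ of $T_*$, this fibration is the bundle $U\times_{K_\delta}Y_\delta$, and $j$ is the section given by the base point. The construction is equivariant for weight preserving automorphisms of $L$.
\end{proposition}

\begin{proof}
The gauge group of $\ff[\bullet]$ is $U'=J\rtimes U$, where $J=s(\Omega_\bullet\otimes L)_{-1}$ is abelian and contractible. Define
$$
E=U'\times_UT_*\cong J\times T_*,\qquad j(\alpha)=[1,\alpha],
$$
and map $E$ to $T$ by the gauge action. Then $j$ is a weak equivalence. For $x\in(\Omega_n\otimes L)_{-1}$ we have $D_\delta(sx)=\ad_x-s(d+\delta)x$ and $[sx,\ad_x]=s[x,x]$. So (\ref{gauge}) gives
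$$
(-sx)\gauge\delta=\delta+\ad_x-s\Bigl((d+\delta)x+\tfrac12[x,x]\Bigr).
$$
This lies in $T_*$ exactly when $x$ is a simplex of $Y_\delta$. Hence $x\mapsto[sx,(-sx)\gauge\delta]$ identifies $Y_\delta$ with the fibre over $\delta$. Since $u(sx)u^{-1}=s(ux)$ for $u\in U$, this identification is compatible with the action of $K_\delta$.

The map $E\to T$ is $U'$-equivariant, and $U'$ is transitive on each component of $T$ by Proposition \ref{orbits}. Over each component the map is therefore the bundle associated with the action of a stabilizer on the Kan complex $Y_\delta$, and so it is a Kan fibration. The same argument for $U$ describes its restriction to $T_*$.
\end{proof}

\section{Simply connected homotopy types and their moduli space}\label{simply}

We now prove that $E\to T$ is the universal fibration with marked fibres.

First we mark $Y_\delta$. In cases (H) and (C), $L_\delta$ is minimal, and in case (C) its quadratic part is $d$. So Theorem \ref{quillen}(ii) gives a marking. In case ($\Pi$), the weight filtration of $L_\delta$ is finite in each degree, and its $w$-th quotient $L^{(w)}$ has homology $R_w$, concentrated in degree $w$. Hence
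\begin{equation}\label{filt}
H_q(F^wL_\delta)=0\ \ (q<w),\qquad H_q(F^wL_\delta)\cong H_q(L_\delta)\ \ (q\ge w),\qquad H_w(F^wL_\delta)\cong R_w.
\end{equation}
The filtration is multiplicative, so we obtain a Lie algebra isomorphism $H(L_\delta)\cong R$, which is a marking by Theorem \ref{quillen}(i).

In all cases, the map induced on $R$ by a filtration preserving morphism $L_\delta\to L_{\delta'}$ depends only on its weight zero component. In particular, the elements of $U_0$ preserve the markings, and $g\in G$ induces $g$.

\begin{proposition}\label{exist}
Every marked space is equivalent, as a marked space, to some $Y_\delta$.
\end{proposition}

\begin{proof}
In cases (H) and (C), take a minimal model and use the marking to identify its generators with $V$. Its differential has the form $d+\delta$ with $\delta\in\fd_{-1}$, by Theorem \ref{quillen}(ii) and Remark \ref{compare}.

Case ($\Pi$) is the filtered model theorem (\cite[Theorem 4.4]{HS}, \cite[Theorem 3.3]{FFM}), which we prove for our possibly non-minimal $L$. Let $M$ be a positive dgl with $H(M)=R$, and filter it by $F^wM=Z_wM\oplus M_{>w}$. The projection $\gr M\to R$ is a surjective quasi-isomorphism of dgl's which respects weights. So $L\to R$ lifts to a weight preserving quasi-isomorphism $f_0\colon L\to\gr M$.

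Suppose that we have a filtered differential $d'$ on $\lib(V_{<p})$ and a filtered dgl morphism $f\colon(\lib(V_{<p}),d')\to M$, with $\gr d'=d$ and $\gr f=f_0$. Let $N$ be the mapping cone of $f$, so that $N_q=\lib(V_{<p})_{q-1}\oplus M_q$. In degrees $\le p$, $\gr N$ agrees with the acyclic cone of $f_0$. Thus $H_{p-1}(\gr N)=0$, and $H_{p-1}(F^aN)=0$ for all $a$. For a basis element $v\in V_p$ of weight $w$, the cycle $(dv,f_0v)\in\gr^wN_p$ therefore lifts to a cycle of $F^wN$. We take this lift as $(d'v,fv)$. By induction we get $\delta=d'-d\in\MC(\fd)$ and a quasi-isomorphism $L_\delta\to M$ compatible with the markings.
\end{proof}

For $\delta,\delta'\in\MC(\fd)$, let $I(\delta,\delta')\subset U$ be the simplicial set of all $u$ with $u\gauge\delta=\delta'$. Its $n$-simplices are the dgl morphisms $f\colon L_\delta\to\Omega_n\otimes L_{\delta'}$ such that $f-\id$ raises the weight.

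\begin{proposition}\label{maps}
The inclusion $I(\delta,\delta')\subset\Map(L_\delta,L_{\delta'})$ is a weak equivalence onto the union of the components which preserve the markings.
\end{proposition}

\begin{proof}
Consider first cases (H) and (C). Let $f$ be an $n$-simplex of $\Map(L_\delta,L_{\delta'})$ and let $v\in V_p$. Then $f(v)\in\bigoplus_i\Omega^i_n\otimes L_{p+i}$. All its components have larger weight than $v$, except for the component $\lambda(v)\in\Omega^0_n\otimes V_p$. Both differentials are decomposable, so the compatibility of $f$ with them forces $\lambda(v)$ to be closed, hence constant. Thus $\lambda$ is an endomorphism of $V$, namely the one induced on the homology of the realizations by any vertex of $f$. It follows that $I(\delta,\delta')$ is exactly the union of the components on which $\lambda=\id$.

In case ($\Pi$), consider the maps
$$
\Map(L_\delta,L_{\delta'})\xleftarrow{\ \iota\ }\Map^F(L_\delta,L_{\delta'})\xrightarrow{\ \gr\ }\Map^{\mathrm{wt}}(L,L)\xrightarrow{\ \varepsilon\ }\Map^{\mathrm{wt}}(L,R).
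$$
The superscripts indicate morphisms preserving the filtration and the weight respectively, and $R_w$ has weight $w$. Each of the four spaces is the limit of the tower obtained by restricting to the $\lib(V_{\le p})$. A basis element $v\in V_p$ of weight $w$ must be sent to $\Omega_\bullet\otimes N_v$, where $N_v$ is respectively
$$
L_{\delta'},\qquad F^wL_{\delta'},\qquad L^{(w)},\qquad R_w.
$$
So the $p$-th step of each tower is a pullback of the product of the Kan fibrations
$$
(\Omega_\bullet\otimes N_v)_p\longrightarrow Z_{p-1}(\Omega_\bullet\otimes N_v).
$$
A fibre of this map is non-empty exactly when a class in $H_{p-1}(N_v)$ vanishes. Its homotopy groups are then $H_{p+k}(N_v)$, $k\ge0$, by Lemma \ref{frame}. As $w\le p$, (\ref{filt}) shows that $H_q(F^wL_{\delta'})\to H_q(L_{\delta'})$ is injective for $q=p-1$ and bijective for $q\ge p$. Hence $\iota$ is a weak equivalence. So is $\varepsilon$, since $L^{(w)}\to R_w$ is a quasi-isomorphism.

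The map $\gr$ is a Kan fibration. Indeed, a lifting problem for a horn $\Lambda\subset\Delta^n$ can be solved one generator at a time, because the complex $\Omega(\Delta^n,\Lambda)\otimes F^{w+1}L_{\delta'}$ is acyclic, where $\Omega(\Delta^n,\Lambda)$ denotes the forms vanishing on $\Lambda$.

Finally, weights in $L$ do not exceed degrees. A weight preserving morphism $L\to\Omega_n\otimes R$ therefore kills $L_p^{(w)}$ for $w<p$, and sends the space of cycles $L_p^{(p)}$ to closed $0$-forms. So it is constant and factors through $\bigoplus_pL_p^{(p)}/dL_{p+1}^{(p)}=R$. Thus $\Map^{\mathrm{wt}}(L,R)$ is the discrete set of endomorphisms of $R$, and $\varepsilon^{-1}(\id_R)$ is contractible. Its preimage under $\gr$ consists of the components preserving the markings, and it is equivalent to the fibre $\gr^{-1}(\id_L)=I(\delta,\delta')$.
\end{proof}

\begin{theorem}\label{one}
The fibration $E\to T$ and its section $j$ over $T_*$ are classified by weak equivalences
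$$
\chi\colon T\xrightarrow{\ \simeq\ }\cM^m,\qquad\chi_*\colon T_*\xrightarrow{\ \simeq\ }\cM^m_*,
$$
under which the inclusion $T_*\subset T$ corresponds to forgetting the base point. If $G$ acts on $L$ as above, then $T_{hG}\simeq\cM$ and $(T_*)_{hG}\simeq\cM_*$ over $BG$.
\end{theorem}

\begin{proof}
An edge of $T_*$ has the form $u\gauge\delta$ with $u\in U_1$. Transport along it is induced by $u(1)u(0)^{-1}\in U_0$, so it preserves the markings. The same holds over $T$: the inclusion $T_*\subset T$ is bijective on vertices and has simply connected homotopy fibres, so it is an isomorphism of fundamental groupoids. Hence $\chi$ and $\chi_*$ are defined.

By Proposition \ref{exist}, $\chi_*$ is surjective on components. If $Y_\delta$ and $Y_{\delta'}$ are equivalent as marked spaces, then $I(\delta,\delta')$ is non-empty by Theorem \ref{quillen}(iii) and Proposition \ref{maps}. So $\chi_*$ is injective on components. By Proposition \ref{taut}, its restriction to $U/K_\delta\simeq BK_\delta$ is the delooping of the action map
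$$
K_\delta=I(\delta,\delta)\longrightarrow\aut^*_R(Y_\delta).
$$
This is a weak equivalence, again by Theorem \ref{quillen}(iii) and Proposition \ref{maps}. Thus $\chi_*$ is a weak equivalence.

Since $\chi$ classifies $E\to T$, the space $E$ is the homotopy pullback of $\cM^m_*\to\cM^m$ along $\chi$. The projection $E\to\cM_*^m$ is an equivalence, because its composite with $j$ is $\chi_*$. Every marked space has a point, so each homotopy fibre of $\chi$ is a homotopy fibre of this projection and is therefore contractible. The last assertion follows from Remark \ref{marking}.
\end{proof}

In particular, for the bigraded model $L$ of any $R$ of kind ($\Pi$), the components of $\langle\mathfrak{Der}\,L\rangle$ are the spaces $B\aut^*_R(Y)$, one for each \emph{marked} homotopy type $Y$.

\begin{example}\label{counter}
Let $R$ be the abelian Lie algebra on two elements of degrees $1$ and $4$. A marked space is a two-stage Postnikov system, and it is classified by its $k$-invariant in $H^6(K(\Q,2);\Q)=\Q$. Hence $\wmc(\mathfrak{Der}\,L)\cong\Q$. However, there are only two homotopy types with this homotopy Lie algebra, $K(\Q,2)\times K(\Q,5)$ and $\mathbb CP^2_\Q$. They correspond to the two orbits of $\aut(R)=\Q^*\times\Q^*$. So the bijections of \cite[Theorem 3.5, Corollary 3.6]{FFM} fail as stated.
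\end{example}

\section{Homotopy types with prescribed fundamental group and their moduli space}\label{general}

Let $\Gamma$ be any group and let $\rho\colon\Gamma\to G$ be an action on $R$. The automorphism group of the pair is
$$
A=\aut(\Gamma,R)=\{(a,g)\in\aut(\Gamma)\times G\ :\ g\rho(\gamma)g^{-1}=\rho(a\gamma)\text{ for all }\gamma\in\Gamma\}.
$$
Choose $L$ with its $G$-action. Let $E\Gamma$ be the contractible free $\Gamma$-simplicial set with $n$-simplices $\Gamma^{n+1}$ and base vertex $e$, and put $B\Gamma=E\Gamma/\Gamma$. Recall that $\ff(P)$ is the cdgl of simplicial maps $P\to\ff[\bullet]$, that is, of polynomial forms on $P$ with values in $\ff$.

\begin{definition}
Let $\fF[n]=\ff(E\Gamma\times\Delta^n)^\Gamma$. Let $\fD[n]\subset\fF[n]$ consist of the elements whose restriction to $e\times\Delta^n$ lies in $\fd[n]$. Put $\fF=\fF[0]$ and $\fD=\fD[0]$. The group $A$ acts on these weighted cdgl's by $(a,g)\alpha=g\circ\alpha\circ a^{-1}$.
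\end{definition}

For $\Gamma=1$ we have $\fD=\fd$ and $A=G$.

\begin{lemma}
$\fF[\bullet]$ and $\fD[\bullet]$ are frames.
\end{lemma}

\begin{proof}
In each weight and degree, $\fF[\bullet]$ is the space of $\Gamma$-maps from a free $\Gamma$-simplicial set to a contractible Kan complex. This gives (b). Filtering $E\Gamma$ by skeleta, we build $E\Gamma\times\Delta^n$ from $E\Gamma\times0$ by attaching free orbits of the anodyne extensions
$$
(\partial\Delta^m\times\Delta^n)\cup(\Delta^m\times0)\subset\Delta^m\times\Delta^n.
$$
By Lemma \ref{frame}, the restriction $\fF[n]\to\fF$ is in each weight the limit of a tower of surjective quasi-isomorphisms. This gives (a). Restriction to $e\times\Delta^n$ is surjective by (b) for $\ff[\bullet]$, so $\fD[\bullet]$ is the kernel of a surjection of frames $\fF[\bullet]\to\ff[\bullet]/\fd[\bullet]$, and is itself a frame.
\end{proof}

\begin{theorem}\label{main}
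Let $\Gamma$ be any group, acting on any $R$ of kind {\rm(H)}, {\rm(C)} or {\rm($\Pi$)}. Then:
\begin{enumerate}[(i)]
\item $\Ho_{\Gamma,R}\cong\wmc(\fD)/A$;
\item $\langle\fD\rangle\simeq\coprod_{X\in\Ho_{\Gamma,R}}\coprod_{\mathcal O_X}B\aut^*_R(X)$, where $\mathcal O_X$ is the orbit corresponding to $X$;
\item $\langle\fD\rangle_{hA}\simeq\coprod_{X\in\Ho_{\Gamma,R}}B\aut^*(X)$, as spaces over $BA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cN$ be the moduli space of pointed spaces with homotopy type in $\Ho_{\Gamma,R}$. It is the right hand side of (iii). The functor $X\mapsto(\pi_1X,R(\widetilde X))$ gives a map $\cN\to BA$. Its homotopy fibre $\cN^m$ is the moduli space of pointed spaces $X$ with an isomorphism $\pi_1X\cong\Gamma$ and an equivariant marking of $\widetilde X$.

For connected $X$, the space $\map_*(X,B\Gamma)$ is equivalent to the discrete set $\Hom(\pi_1X,\Gamma)$. So a pointed connected space with an isomorphism $\pi_1X\cong\Gamma$ is the same as a fibration over $B\Gamma$ with simply connected fibre, together with a point in the fibre over the base point. That fibre is $\widetilde X$. An equivariant marking identifies the monodromy on $R(\widetilde X)$ with $\rho$. By the classification of fibrations, it follows that
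\begin{equation}\label{pullback}
\cN^m\simeq\mathrm{Lift}(\rho)\times^h_{\cM^m}\cM^m_*.
\end{equation}
Here $\mathrm{Lift}(\rho)$ is the space of homotopy lifts of $B\rho\colon B\Gamma\to BG$ along $\cM\to BG$, and it maps to $\cM^m$ by evaluation at the base point.

By Theorem \ref{one}, $\cM\to BG$ is equivalent to the Kan fibration $T_{hG}\to BG$. Hence $\mathrm{Lift}(\rho)$ is equivalent to the space of sections of $E\Gamma\times_\Gamma T\to B\Gamma$. The Maurer-Cartan equation is checked simplex by simplex, so this space is
$$
\map^\Gamma(E\Gamma,T)=\MC(\fF[\bullet]).
$$
Evaluation at $e$ is a Kan fibration from it to $T$. Using Theorem \ref{one} once more, (\ref{pullback}) becomes a weak equivalence
\begin{equation}\label{marked}
T_\Gamma:=\MC(\fD[\bullet])=\map^\Gamma(E\Gamma,T)\times_TT_*\xrightarrow{\ \simeq\ }\cN^m.
\end{equation}

This map classifies the following family. Pull $E\to T$ back along the evaluation map $T_\Gamma\times E\Gamma\to T$, and divide by $\Gamma$. The result is a Kan fibration
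$$
\mathcal X\longrightarrow T_\Gamma\times B\Gamma\longrightarrow T_\Gamma .
$$
Its fibre over a vertex $\alpha$ is $X_\alpha=(\alpha^*E)/\Gamma$, and it has the section $\alpha\mapsto j\alpha(e)$. The projection to $B\Gamma$ and the marking of $Y_{\alpha(e)}\simeq\widetilde X_\alpha$ identify $(\pi_1X_\alpha,R(\widetilde X_\alpha))$ with $(\Gamma,R)$.

The group $\Gamma\rtimes A$ acts on $E\Gamma$, with $A$ fixing $e$. It also acts on $E\to T$ through the homomorphism $(\gamma,(a,g))\mapsto\rho(\gamma)g$, and the evaluation map is equivariant. Hence $\mathcal X\to T_\Gamma$ and its section are $A$-equivariant, and $(a,g)\colon X_\alpha\to X_{(a,g)\alpha}$ induces $(a,g)$ on $(\Gamma,R)$. By Remark \ref{marking} and (\ref{marked}), we get $(T_\Gamma)_{hA}\simeq\cN$ over $BA$. Proposition \ref{orbits}(ii) gives an $A$-equivariant zigzag $T_\Gamma\simeq\langle\fD\rangle$, which proves (iii).

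Taking components in (iii) gives (i). Taking homotopy fibres over $BA$ gives (ii): the fibre of $B\aut^*(X)\to BA$ has one component $B\aut^*_R(X)$ for each coset of the image of $\pi_0\aut^*(X)$ in $A$, and these cosets form the orbit $\mathcal O_X$.
\end{proof}

Write $\mathcal E^*(X)=\pi_0\aut^*(X)$. Theorem \ref{main} and Proposition \ref{orbits} give:

\begin{corollary}
Let $X$ be any pointed connected space with rational universal cover, represented by $\alpha\in\MC(\fD)$. Then $\pi_k\aut^*(X)\cong H_k(\fD,D_\alpha)$ for $k\ge1$. There is also an exact sequence
$$
1\longrightarrow\exp H_0(\fD,D_\alpha)\longrightarrow\mathcal E^*(X)\longrightarrow A_{[\alpha]}\longrightarrow1,
$$
where $A_{[\alpha]}$ is the stabilizer of the gauge class of $\alpha$.\hfill$\square$
\end{corollary}

\begin{remark}\label{free}
The map $\MC(\fD[\bullet])\to\MC(\fF[\bullet])$ is a homotopy pullback of $T_*\to T$, so its homotopy fibres are simply connected. Hence $\langle\fD\rangle\to\langle\fF\rangle$ is an equivalence of fundamental groupoids, and $\fF$ may replace $\fD$ in Theorem \ref{main}(i).
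\end{remark}

\section{Finite dimensional moduli spaces}\label{finite}

In this section $R$ is finite dimensional, of kind (H) or (C). The centralizer $G_\Gamma$ of $\rho(\Gamma)$ in $G$ is then the group of rational points of a linear algebraic group $\mathbf G_\Gamma$. It is the kernel of $A\to\aut(\Gamma)$.

Let $\Ho^\Gamma_R$ be the set of pointed homotopy types of connected spaces $X$ with rational universal cover, equipped with an isomorphism $\pi_1X\cong\Gamma$ for which $R(\widetilde X)$ is equivariantly isomorphic to $R$. By the proof of Theorem \ref{main}, the moduli space of these objects is $\langle\fD\rangle_{hG_\Gamma}$. Its fundamental group at $X$ is
$$
\mathcal E^*_\Gamma(X)=\ker\bigl(\mathcal E^*(X)\to\aut(\Gamma)\bigr).
$$

\begin{theorem}\label{alg}
Suppose that there is an integer $c$ such that, for every finite dimensional $\Q\Gamma$-module $W$, the groups $H^i(\Gamma;W)$ are finite dimensional and vanish for $i>c$. Then:
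\begin{enumerate}[(i)]
\item There is an affine $\Q$-scheme $\mathbf V$ of finite type, with an action of a linear algebraic group $\mathbf H$, such that $\Ho_R^\Gamma\cong\mathbf V(\Q)/\mathbf H(\Q)$.
\item For every $X\in\Ho_R^\Gamma$, the group $\mathcal E^*_\Gamma(X)$ is the group of rational points of a linear algebraic group.
\end{enumerate}
\end{theorem}

By transfer, the hypothesis holds whenever a subgroup of finite index in $\Gamma$ has a finite classifying space.

\begin{proof}
We replace $\fD$, in a $G_\Gamma$-equivariant way, by a finite dimensional dgl whose realization has the same fundamental groupoid. This does not change the fundamental groupoid of the homotopy orbit space. By Remark \ref{free} we may start from $\fF$.

Each $\ff^{(w)}$ is finite dimensional, so $\fF^{(w)}=(\Omega(E\Gamma)\otimes\ff^{(w)})^\Gamma$. This complex is bounded above. It is a subrepresentation of a sum of copies of $\ff^{(w)}$, hence a union of finite dimensional algebraic representations of $\mathbf G_\Gamma$.

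Filter $\ff^{(w)}$ by degree and apply the de Rham theorem with local coefficients \cite{Ha}. We find that $H_k(\fF^{(w)})$ has a finite filtration by subquotients of the groups $H^{i-k}(\Gamma;\ff^{(w)}_i)$. So the total homology of $\fF^{(w)}$ is finite dimensional. For $k\le0$ only the degrees $i\le c$ contribute, and $\ff_{\le c}$ is finite dimensional. Hence there is an $r$ such that
$$
H_k(\fF^{(w)})=0\qquad\text{for all }k\le0\text{ and }w\ge r.
$$
Maurer-Cartan elements of $\fF/F^r\fF$ lift to $\fF$ one weight at a time, by the case $k=-2$. Any two lifts are gauge equivalent, by the case $k=-1$. The groups $H_0(-,D_\alpha)$ are unchanged, by the cases $k=0$ and $k=-1$. Thus $\fF\to\fF/F^r\fF$ induces an equivalence of fundamental groupoids.

Next we construct finite dimensional $\mathbf G_\Gamma$-stable subcomplexes $\fn^{(w)}\subset\fF^{(w)}$, for $w<r$, by induction on $w$. Start with one which contains the brackets $[\fn^{(a)},\fn^{(w-a)}]$ and surjects onto the homology. Then, for increasing $k$, add a finite dimensional subrepresentation in degree $k+1$ whose image under $D$ is the space of boundaries of $\fF^{(w)}$ lying in $\fn_k^{(w)}$. The process ends because $\fF^{(w)}$ is bounded above, and it makes the inclusion a quasi-isomorphism. So $\fn=\bigoplus_{w<r}\fn^{(w)}$ is a finite dimensional nilpotent sub dgl of $\fF/F^r\fF$, with equivalent realization.

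Let $\mathbf V\subset\fn_{-1}$ be defined by the Maurer-Cartan equation, and let $\mathbf H=\exp(\fn_0)\rtimes\mathbf G_\Gamma$. Then $\pi_0\bigl(\langle\fn\rangle_{hG_\Gamma}\bigr)=\mathbf V(\Q)/\mathbf H(\Q)$, which is (i).

By Proposition \ref{orbits}, the component of $\alpha$ in $\langle\fn\rangle_{hG_\Gamma}$ is the classifying space of the stabilizer of $\alpha$ in $\exp\bigl((\Omega_\bullet\otimes\fn)_0\bigr)\rtimes G_\Gamma$. The vertices of this stabilizer form the group $\mathbf H_\alpha(\Q)$, and those of its identity component form $\exp(D_\alpha\fn_1)$. Hence
$$
\mathcal E^*_\Gamma(X)\cong\mathbf H_\alpha(\Q)/\exp(D_\alpha\fn_1).
$$
The denominator is the group of rational points of a normal unipotent subgroup of $\mathbf H_\alpha$. Unipotent groups over $\Q$ have trivial first Galois cohomology, so the quotient is the group of rational points of the algebraic quotient. This is (ii).
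\end{proof}

\begin{example}
Let $\Gamma=\Z^3$ act trivially on the vector space $R$ with generators in degrees $2$ and $4$. Then $L=\lib(x,y)$ with $|x|=1$ and $|y|=3$. As $L$ has trivial centre, $\ff\to\fo=\fd/\ad L$ is a quasi-isomorphism. In degrees $\le2$, a basis of $\fo$ is given by the derivations
$$
\sigma\colon y\mapsto[x,x],\qquad\theta\colon y\mapsto[x,y],\qquad\eta\colon x\mapsto y,
$$
of degrees $-1$, $1$ and $2$, each vanishing on the other generator. We have $[\sigma,\eta]=\ad_x-3\theta$ and $[\theta,\theta]=-\ad_{[x,x]}$. So in $\fo$,
$$
[\sigma,\eta]=-3\theta,\qquad[\theta,\theta]=0,\qquad[\sigma,\sigma]=[\sigma,\theta]=0.
$$
The exterior algebra $\Lambda=H^*(\Z^3;\Q)$ maps naturally and quasi-isomorphically to $\Omega(B\Gamma)$. We may therefore replace $\fF$ by $\Lambda\widehat\otimes\fo$, with zero differential.

An element of degree $-1$ has the form $t\sigma+a\theta+b\eta$, with $t\in\Q$, $a\in\Lambda^2$ and $b\in\Lambda^3$. The Maurer-Cartan equation is
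$$
tb=0.
$$
The universal cover is $\mathbb CP^2_\Q$ if $t\ne0$, and $(S^2\vee S^4)_\Q$ if $t=0$. So the twisting class $b\in H^3(\Gamma;\Q)$ obstructs the deformation of the second into the first.

The gauge action fixes $t$. It is trivial when $t=0$, and when $t\neq0$ the elements of $\Lambda^2\eta$ translate $a$ arbitrarily. Finally, $A=GL_3(\Z)\times\Q^*\times\Q^*$, and the automorphism $x\mapsto\lambda x$, $y\mapsto\mu y$ sends $(t,a,b)$ to $(\lambda^2\mu^{-1}t,\lambda a,\lambda^{-1}\mu b)$. Hence $\Ho_{\Gamma,R}$ has exactly five elements. One is $(S^1)^3\times\mathbb CP^2_\Q$. The other four have universal cover $(S^2\vee S^4)_\Q$ and are distinguished by the vanishing or not of $a$ and of $b$.
\end{example}

\end{document}
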